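\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs,slashed}

\newcommand{\GF}{G_{\rm F}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\MSb}{\overline{\rm MS}}
\allowdisplaybreaks

\begin{document}

\title{\boldmath Standard-model prediction of $\epsilon_K$ with three-loop
fermionic corrections to the top-quark box}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The perturbative uncertainty of $\epsilon_K$ is dominated by the top-quark
box, whose QCD matching has been known only to two loops since 1990. We
calculate the light-quark-loop part of the three-loop matching analytically,
with exact dependence on $m_t/M_W$. We obtain it from a closed-form generating
function for the terms $\alpha_s^n\beta_0^{n-1}$ at all orders, which also
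reproduces the complete two-loop result. The three- and four-loop terms raise
the Wilson coefficient by $1.4\%$ and $0.2\%$. Assigning the uncalculated
three-loop remainder an uncertainty equal to the calculated term, we find
$\eta_{tt}=0.586(9)$ and $|\epsilon_K|=2.27(3)(7)(16)\times10^{-3}$, with
perturbative, non-perturbative, and parametric errors. The estimated
perturbative uncertainty of $\epsilon_K$ falls from $3.0\%$ to $1.2\%$.
\end{abstract}

\maketitle

\section{Introduction}

Indirect CP violation in neutral kaons is measured to half a percent,
$|\epsilon_K|=2.228(11)\times10^{-3}$~\cite{PDG}. The perturbative error of the
standard-model prediction is six times larger, and almost all of it comes from
the top-quark contribution. Here we take the QCD matching for this
contribution beyond next-to-leading order (NLO).

Brod, Gorbahn, and Stamou~\cite{BGS} showed that the charm-quark contribution
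converges well if CKM unitarity is used to eliminate $V_{cs}^*V_{cd}$, a choice
suggested in Ref.~\cite{Christ}. In their notation,
\begin{equation}\label{eq:eK}
|\epsilon_K|=\kappa_\epsilon C_\epsilon\widehat B_K|V_{cb}|^2\lambda^2\bar\eta\,
\Big(|V_{cb}|^2(1-\bar\rho)\,\eta_{tt}\mathscr S(x_t)
-\eta_{ut}\mathscr S(x_c,x_t)\Big)\,,
\end{equation}
with $x_i=m_i(m_i)^2/M_W^2$. They found $\eta_{ut}=0.402(5)$ at
next-to-next-to-leading-logarithmic (NNLL) order and
$\eta_{tt}=0.55\,(1\pm4.2\%)$ at next-to-leading-logarithmic (NLL) order.
Electroweak corrections~\cite{EWtt,EWut}, power corrections~\cite{Power}, and
the two-loop scheme conversion of $\widehat B_K$~\cite{GJK} have since been
added, leading to~\cite{GJK}
\begin{equation}\label{eq:old}
|\epsilon_K|=2.171(65)_{\rm pert.}(71)_{\text{non-pert.}}(153)_{\rm param.}
\times10^{-3}\,.
\end{equation}
A four-loop analysis of $\eta_{ut}$ has begun~\cite{BSS}. The perturbative
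error in Eq.~\eqref{eq:old} is nevertheless the same as in Ref.~\cite{BGS},
because $\eta_{tt}$ still rests on the two-loop matching of Buras, Jamin, and
Weisz~\cite{BJW}.

The relevant term of the five-flavor Lagrangian is
\begin{equation}
\mathcal L=-\frac{\GF^2M_W^2}{4\pi^2}(V_{ts}^*V_{td})^2\,C(\mu)\,Q_{{\rm S}2}
+\text{h.c.}\,,\qquad
Q_{{\rm S}2}=(\bar s_L\gamma_\mu d_L)\otimes(\bar s_L\gamma^\mu d_L)\,.
\end{equation}
We use the $\MSb$ scheme with the evanescent operators of Ref.~\cite{BG}. With
$a=\alpha_s(\mu)/4\pi$, $x=m_t(\mu)^2/M_W^2$, and $\beta_0=11-2N_f/3$ for $N_f$
light flavors, we write
\begin{equation}\label{eq:C}
C(\mu)=S(x)\Big[1+\kappa_1a+(\beta_0\kappa_2+\kb)\,a^2
+(\beta_0^2\kappa_3+\dots)\,a^3+\dots\Big]\,.
\end{equation}
Here $S$ is the Inami--Lim function~\cite{IL}, which equals $\mathscr S(x_t)$
for $m_c\to0$. The $\kappa_n$ multiply the highest power of $\beta_0$ at each
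order, and $\kb$ is independent of $N_f$.

To our knowledge, only $\kappa_1$ has been published. The closest earlier work
is that of Pott~\cite{Pott}, who summed quark-loop chains in the anomalous
dimension of the operator, but not in the matching. Fermionic three-loop
corrections to the width difference of $B_s$ mesons, a different matching
problem, were calculated in Ref.~\cite{Asatrian}.

Below we determine all $\kappa_n$ for arbitrary $x$. At $\mu=m_t$ we find
$\kappa_2=24.67$ and $\kappa_3=46.5$, whereas $\kappa_1=-0.14$ is accidentally
small. We do not calculate $\kb$. It is the only number still missing from
$\eta_{tt}$ at NNLL order, and we keep it explicit.

\section{Analytic results}

In this section we express all $\kappa_n$ through one function of the gluon
virtuality, and then evaluate its Mellin transform. Describing quark-loop
chains in this way is standard~\cite{BLM,BB,Neubert,BBB}; the new step is the
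evaluation for the box. We work in Euclidean space with $M_W=1$, and abbreviate
$\Delta=x-1$, $L=\log x$, and $s=xS'(x)/S(x)$.

\subsection{Matching condition}

At order $\GF^2$, each of the two open quark lines carries two charged-current
vertices, so closed quark loops couple only to gluons. Double-penguin diagrams
joined by a single gluon are proportional to two powers of external momenta
and do not contribute to $C$. The terms $a^nN_f^{n-1}$ therefore come from
inserting $n-1$ quark loops into the gluon line of the two-loop boxes. At three
loops this gives the entire $N_f$ dependence.

We isolate these terms by working to first order in $1/\beta_0$ at fixed
$a\beta_0$. The coefficients are polynomials in $N_f$, so we may take
$\beta_0>0$. For a gluon of virtuality $w$, the renormalized chain replaces $a$
by
\begin{equation}
\bar a(w)=\frac{a}{1+a\beta_0\log(w/w_0)}\,,\qquad w_0=e^{5/3}\mu^2\,.
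\end{equation}
No gluon self-coupling occurs at this order. The restriction $w_-<w<w_+$ is
thus a gauge-invariant infrared and ultraviolet regulator, the longitudinal
part of the gluon propagator drops out, and we can stay in four dimensions. At
zero external momenta the standard-model amplitude is
\begin{equation}\label{eq:full}
S(x_+)+\int_{w_-}^{w_+}\frac{dw}{w}\,\bar a(w)F(w)\,,
\end{equation}
where $x_+$ is the squared bare mass. The function $F$ is calculated below. Up
to power corrections, it tends to $F(0)=-2S$ and $F(\infty)=8xS'$. These limits
correspond to the one-loop anomalous dimensions $\gamma^{(0)}=4$ of the
operator and $\gamma_m^{(0)}=8$ of the mass.

The renormalization-scale-invariant (RI) quantities
$\hat x=\lim a^{-8/\beta_0}x$ and $\widehat C=\lim a^{2/\beta_0}C$, with the
limit taken at infinite scale, do not depend on the regulator. This is because
two schemes differ by a factor $1+\mathcal O(a)$. For $w_+\to\infty$ we thus
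have $x_+=\hat x\,\bar a(w_+)^{8/\beta_0}$, and the effective-theory amplitude
is $\widehat C\,\bar a(w_-)^{-2/\beta_0}$.

Now write $F=F(0)\theta(w_0-w)+F(\infty)\theta(w-w_0)+\delta F$. Since
$\int\bar a\,dw/w=-\beta_0^{-1}\log\bar a$, the step functions remove both
cutoffs when the two amplitudes are equated. What remains is
\begin{equation}\label{eq:RI}
\widehat C=a^{2/\beta_0}\Big[S(\hat x\,a^{8/\beta_0})
+\int_0^\infty\frac{dw}{w}\,\bar a(w)\,\delta F(w)\Big]\,,
\end{equation}
understood as a power series in $a$. Define
\begin{equation}\label{eq:B}
\cB(u)=\int_0^\infty\frac{dw}{w}\,w^{-u}F(w)\,,\qquad
\frac{w_0^u\,\cB(u)}{S}=\frac{2+8s}{u}+\sum_{n\ge0}b_nu^n\,,
\end{equation}
where the small- and large-$w$ parts of the integral are continued separately
in $u$. The step functions give exactly the pole. Hence the integral in
Eq.~\eqref{eq:RI} equals $S\sum_n n!\,b_n\beta_0^na^{n+1}$.

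To return to the $\MSb$ scheme, let $g_n$ and $g_n^m$ be the coefficients of
$\beta_0^na^{n+1}$ in $\gamma=d\log C/d\log\mu$ and
$\gamma_m=-d\log m/d\log\mu$. Integrating these two equations gives
\begin{equation}
C=\widehat C\,a^{-2/\beta_0}
\Big[1-\sum_{n\ge1}\frac{g_n}{2n}\beta_0^{n-1}a^n\Big]\,,\qquad
x=\hat x\,a^{8/\beta_0}
\Big[1+\sum_{n\ge1}\frac{g_n^m}{n}\beta_0^{n-1}a^n\Big]\,,
\end{equation}
and therefore
\begin{equation}\label{eq:kappa}
\kappa_n=(n-1)!\;b_{n-1}-\frac{g_n}{2n}-\frac{s\,g_n^m}{n}\,.
\end{equation}

In our scheme $Q_{{\rm S}2}$ has the same anomalous dimension as the
current--current operator $Q_+$ through three loops~\cite{BG,BSS}:
\begin{equation}\label{eq:gamma}
\gamma=4a+\Big(\frac49N_f-7\Big)a^2+\Big[\frac{275267}{150}
-\frac{52891}{675}N_f-\frac{260}{81}N_f^2
-\Big(672+\frac{160}{3}N_f\Big)\zeta_3\Big]a^3\,.
\end{equation}
The two operators also share the four-loop term
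$(64\zeta_3-68)N_f^3a^4/27$~\cite{BSS}, which involves a single gluon chain.
Together with the mass anomalous dimension~\cite{gm}, this gives
\begin{equation}
(g_1,g_2,g_3)=\Big(-\frac23,\,-\frac{65}{9},\,\frac{17}{2}-8\zeta_3\Big)\,,
\qquad
(g_1^m,g_2^m,g_3^m)=\Big(\frac{20}{3},\,-\frac{70}{9},\,
\frac{83}{9}-16\zeta_3\Big)\,.
\end{equation}

\subsection{The box with one gluon}

We use the 't~Hooft--Feynman gauge. After removing common phases, the top
propagator is $P(k)=(\slashed k+i\sqrt x)/(k^2+x)$. The $W$ and Goldstone
vertices are $\Gamma_W=\gamma_\alpha$ and $\Gamma_G=1$, and their exchange
carries the weights $\omega_W=1$ and $\omega_G=-x$. The left-handed external
fields select the terms with an odd number of Dirac matrices on each line. On a
line with two $W$ vertices, the GIM mechanism subtracts the same expression at
$x=0$. Both operations are understood below.

After angular averaging, the coefficient of $\gamma_\mu\otimes\gamma_\mu$ in a
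left-handed structure $U\otimes V$ is $\Tr[UV^R]/16$, where $V^R$ is $V$ in
reversed order. With $y=k^2$ and $D_y=1/(y+x)$, the one-loop box
$\Gamma_JP(k)\Gamma_I\otimes\Gamma_IP(k)\Gamma_J$ gives
\begin{equation}
S=\int\frac{d^4k}{\pi^2}\,\frac{x^2D_y^2}{(1+y)^2}\Big(\frac1y+2+\frac y4\Big)
=\frac{x(x^2-11x+4)}{4\Delta^2}+\frac{3x^3L}{2\Delta^3}\,.
\end{equation}

Let $l$ be the gluon momentum. We set $q=k+l$, $z=q^2$, $w=l^2$, and
\begin{equation}
p=k\cdot q=\tfrac12(y+z-w)\,,\qquad K=k\cdot l=p-y\,,\qquad K'=q\cdot l=z-p\,.
\end{equation}
A gluon attached to a single line has color factor $4/3$. A gluon joining the
two lines has color factor $1/3$ after a Fierz transformation. Hence
\begin{equation}\label{eq:F}
F=\frac43(F_1-2S)+\frac13F_8\,,\quad
F_1=w\!\int\!\frac{d^4k}{\pi^2}\frac{2T_1}{(1+y)^2}\,,\quad
F_8=w\!\int\!\frac{d^4k}{\pi^2}\frac{x^2T_8}{(1+y)(1+z)}\,.
\end{equation}
The constant $-2S$ comes from the external self-energies and has vanishing
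Mellin transform.

The four corrections to a single line add up to
\begin{align}
Z={}&\Gamma_JP(k)\gamma_\rho P(q)\gamma_\rho P(k)\Gamma_I
+\frac1{w^2}\gamma_\rho\slashed l\,\Gamma_JP(q)\Gamma_I\slashed l\gamma_\rho
\nonumber\\
&+\frac1w\Big[\Gamma_JP(k)\gamma_\rho P(q)\Gamma_I\slashed l\gamma_\rho
+\gamma_\rho\slashed l\,\Gamma_JP(q)\gamma_\rho P(k)\Gamma_I\Big]\,,
\end{align}
and $T_1=\sum_{I,J}\omega_I\omega_J\Tr[Z\,\Gamma_JP(k)\Gamma_I]/16$. The traces
give
\begin{align}
T_1={}&D_y^3D_z\Big\{\Big(\frac{x^2}{4}-\frac xy\Big)\big[2p(x-y)-8xy\big]
+8x^2(y-x-p)\Big\}-\frac{2xpD_y}{y^2z}\nonumber\\
&+\frac{2D_y^2D_z}{w}\Big\{\frac xy\big[4(p+x)K-2yK'\big]
+x^2\Big[(5+y)K'+\Big(\frac x2-1\Big)K\Big]\Big\}
-\frac{2xD_y(4pK-2yK')}{y^2zw}\nonumber\\
&+\frac{x^2D_yD_z}{w^2}\Big\{2w+\big[w(y+z)-(y-z)^2\big]
\Big(\frac1{yz}+\frac14\Big)\Big\}\,.\label{eq:T1}
\end{align}
The three lines are the self-energy, the two vertex corrections, and the gluon
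spanning both vertices.

For a gluon joining the lines, the first line is
\begin{equation}
Z_\rho=\Gamma_JP(q)\gamma_\rho P(k)\Gamma_I
+\frac1w\Big[\Gamma_JP(q)\Gamma_I\slashed l\gamma_\rho
-\gamma_\rho\slashed l\,\Gamma_JP(k)\Gamma_I\Big]\,,
\end{equation}
which satisfies $l_\rho Z_\rho=0$. The second line is its reverse. Thus
$x^2T_8=\sum_{I,J}\omega_I\omega_J\Tr[Z_\rho Z_\rho]/16$, and
\begin{equation}\label{eq:T8}
T_8=D_y^2D_z^2\,t_1+\frac{D_yD_z}{w}\,t_2
+\Big[\frac{D_y^2D_z}{w}\,t_3+\frac{D_y^2}{w^2}\,t_4+(y\leftrightarrow z)\Big]\,.
\end{equation}
With $r=(x+y+z)/(yz)$, each $t_i$ is the sum of its row in
\begin{equation}
\begin{array}{c|ccc}
 & GG & WG+GW & WW\\ \hline
t_1 & p^2+xp+x^2 & 2(y+z+2p) & 4(p^2r^2-pr+1)\\
t_2 & -2p & -16 & -8p/(yz)\\
t_3 & \;2(p+x)K-yK'\; & \;2(y-z)+4K-8K'\; & 4K/y-8rK'\\
t_4 & K^2 & 2w & 4K^2/y^2
\end{array}
\end{equation}

\subsection{Integration}

The integrands in Eq.~\eqref{eq:F} contain $w^j$ with $-2\le j\le2$. They are
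rational in $y$ and $z$, with poles at $0$, $-1$, and $-x$, and we decompose
them into partial fractions. Terms without a pole in one of the two variables
are polynomial in $w$ after the $k$ integration, and terms with two massless
poles have no scale. Neither contributes to $\cB$.

For the other terms we use the dispersion relation of the one-loop bubble. With
$\sigma=A+B$, $\delta=A-B$, and $\lambda(t)=t^2-2\sigma t+\delta^2$, it reads
\begin{equation}
\int\frac{d^4k}{\pi^2}\frac{1}{(y+A)(z+B)}
=\text{const.}+\int\frac{dt}{t}\frac{\sqrt{\lambda(t)}}{t+w}\,,
\end{equation}
where $t$ runs from $(\sqrt A+\sqrt B)^2$ to infinity. The divergent constant
does not affect the Mellin transform. The $w$ integral is elementary, so a term
$w^j/[(y+A)(z+B)]$ in an integrand contributes
\begin{equation}\label{eq:rule}
\frac{\pi}{u\sin\pi u}\,(-1)^{j+1}n_j\,,\qquad
n_j=-u\int dt\;t^{j-1-u}\sqrt{\lambda(t)}\,.
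\end{equation}
Higher poles follow by differentiating with respect to $A$ or $B$. The massless
poles are integrable in the full integrand and are obtained as limits.

To reduce the $n_j$, let $M_j=\int dt\,t^{j-u}/\sqrt\lambda$. The vanishing of
$\int d(t^{j-u}\sqrt\lambda)$ gives
\begin{equation}\label{eq:rec}
(j+1-u)M_{j+1}-(2j+1-2u)\,\sigma M_j+(j-u)\,\delta^2M_{j-1}=0\,,
\end{equation}
and hence $(j+1-u)\,n_j=u(\sigma M_j-\delta^2M_{j-1})$. Two master integrals
remain, $H(A,B)=u(M_0-\delta M_{-1})$ and $H(B,A)$. The substitution
$t=A/\xi+B/(1-\xi)$ turns them into Euler integrals,
\begin{equation}\label{eq:H}
H(A,B)=u\int_0^1\frac{d\xi}{\xi}\,t^{-u}
=G\,A^{-u}\,{}_2F_1\Big(u,u;1+2u;1-\frac BA\Big)\,,\qquad
G=\frac{\Gamma(1+u)^2}{\Gamma(1+2u)}\,.
\end{equation}
In particular, $H(A,A)=GA^{-u}$ and $H(A,0)=A^{-u}$. The derivatives follow from
$\partial_BH(A,B)=u[H(A,B)-H(B,A)]/\delta$ and
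$(A\partial_A+B\partial_B)H=-uH$.

We abbreviate $e_n=1/(n-u)$, $f_n=1/(n+u)$, and $h=1/(1+2u)$, and define
\begin{equation}
\Psi_n^\pm=A\,\pi_n\,H(A,B)\pm(A\leftrightarrow B)\,,\qquad
\pi_1=1\,,\quad\pi_2=A+2B\,,\quad\pi_3=A^2+6AB+3B^2\,.
\end{equation}
Then Eq.~\eqref{eq:rec} yields
\begin{gather}
n_0=e_1\Psi_1^+\,,\qquad n_1=-\sigma e_1\Psi_1^++2e_2\Psi_2^+\,,\qquad
n_2=-2ABe_1\Psi_1^+-2\sigma e_2\Psi_2^++3e_3\Psi_3^+\,,\nonumber\\
n_{-1}=-f_1\Psi_1^-/\delta\,,\qquad
n_{-2}=(\sigma f_1\Psi_1^--2f_2\Psi_2^-)/\delta^3\,.\label{eq:nj}
\end{gather}
For equal masses, $n_{-1}=-hH(A,A)$.

Applying these rules to Eqs.~\eqref{eq:T1} and~\eqref{eq:T8}, we obtain the
generating function
\begin{equation}\label{eq:main}
\cB=\frac43\cB_1+\frac13\cB_8\,,\qquad
\cB_i=\frac{\pi}{u\sin\pi u}\Big[\Phi^{(i)}_{x1}+\Phi^{(i)}_{xx}
+\Phi^{(i)}_{11}+\Phi^{(i)}_{x0}+\Phi^{(i)}_{10}\Big]\,,
\end{equation}
where $\Phi_{AB}$ collects the poles with squared masses $A$ and $B$. With
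$\Psi_n^\pm$ evaluated at $(A,B)=(x,1)$ and $v=x^2-8x+4$, the single-line terms
are $\Phi^{(1)}_{11}=0$ and
\begin{align}
\Delta^4\Phi^{(1)}_{x1}={}&6x^2\Delta\big[xH(x,1)-4H(1,x)\big]
+x\Delta(3x^2-x-8)e_1\Psi_1^+-2x(4x^2-x+6)e_2\Psi_2^+\nonumber\\
&+x^2\Delta^2f_1\Psi_1^--2x\Delta(3x+2)f_2\Psi_2^-\,,\nonumber\\
\Delta^4\Phi^{(1)}_{xx}={}&x^{1-u}G\Big[\tfrac32v\Delta^2u
+\tfrac34\Delta(7x^3-95x^2+68x-28)-\tfrac14\Delta^2(x^2-24x+4)h\nonumber\\
&+2\Delta(5x^3-23x^2+32x-8)e_1-12(2x^4-23x^3+30x^2-24x+6)e_2\Big]\,,\nonumber\\
\Phi^{(1)}_{x0}={}&4x^{1-u}\big[(e_1-e_2-f_1+f_2)/\Delta^2-2e_1+3e_2+f_2\big]\,,
\nonumber\\
\Phi^{(1)}_{10}={}&4x(u\Delta-1)(e_1-e_2-f_1+f_2)/\Delta^2\,.\label{eq:Phi1}
\end{align}
The exchange terms are
\begin{align}
x\Delta^4\Phi^{(8)}_{x1}={}&6x^3(x-6)\Delta\,H(x,1)
+(2x^5-22x^4+35x^3-64x^2+56x-16)e_1\Psi_1^+\nonumber\\
&-2(x^4-11x^3+28x-12)e_2\Psi_2^++\tfrac32(x^3-8x^2+20x-8)e_3\Psi_3^+\nonumber\\
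&-\tfrac12\Delta(x^4+19x^3-12x^2-20x+24)f_1\Psi_1^-
+2\Delta(x^3+4)f_2\Psi_2^-\,,\nonumber\\
\Delta^4\Phi^{(8)}_{xx}={}&x^{1-u}G\Big[\tfrac32(x^2+4)\Delta^2u
+\tfrac{15}{4}\Delta(x^3-x^2+12x-4)-\tfrac34v\Delta^2h-3x^2ve_1\nonumber\\
&+6(x^4-3x^3-24x^2+52x-20)e_2-15(x^4-4x^2+16x-8)e_3\Big]\,,\nonumber\\
\Delta^4\Phi^{(8)}_{11}={}&x^2G\big[2\Delta^2h-(17x^2-52x+26)e_1
+6(12x^2-43x+37)e_2-15(4x^2-16x+17)e_3\big]\,,\nonumber\\
\Phi^{(8)}_{x0}={}&-4x^{1-u}(4e_2-3e_3+f_1)/\Delta\,,\nonumber\\
\Phi^{(8)}_{10}={}&2(1+2/x)(4e_1-6e_2+3e_3+3f_1-2f_2)+12(f_2-e_2)
+4(4e_2-3e_3+f_1)/\Delta\,.\label{eq:Phi8}
\end{align}
As an example, $\Phi^{(8)}_{11}$ follows from the value of $T_8$ at $y=z=-1$ and
$w=-t$,
\begin{equation}
\Delta^4T_8=\big(x^2-4x+\tfrac{17}{4}\big)t^2-\big(4x^2-\tfrac{27}{2}x+10\big)t
+\tfrac52x^2-7x+\tfrac32+\frac{2\Delta^2}{t}\,,
\end{equation}
by replacing $t^j$ with $-x^2n_j$ at $A=B=1$.
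Equations~\eqref{eq:kappa} and~\eqref{eq:main}--\eqref{eq:Phi8} are our main
result.

\subsection{Two and three loops}

To expand in $u$ we use $\log G=-\zeta_2u^2+2\zeta_3u^3-\frac72\zeta_4u^4+\dots$
and the series
\begin{equation}
{}_2F_1(u,u;1+2u;\xi)=1+u^2\Li_2(\xi)-2u^3\Li_3(\xi)
+u^4\Big[4\Li_4(\xi)+\sum_{n>m\ge1}\frac{\xi^n}{n^2m^2}\Big]+\dots\,,
\end{equation}
continued analytically to $\xi<-1$. Write $\cB_i=\sum_n\cB_{i,n}u^n$. The double
poles cancel, and the next two orders are
\begin{equation}\label{eq:low}
\cB_{1,-1}=6xS'\,,\quad\cB_{8,-1}=6S\,,\quad
\cB_{1,0}=S_1^{(1)}+3S-5xS'\,,\quad\cB_{8,0}=S_1^{(8)}-6S\,,
\end{equation}
with
\begin{align}
S_1^{(1)}={}&\frac{x(11x^3+168x^2-39x+4)}{4\Delta^3}
-\frac{3x(x^4+7x^3+36x^2-24x+4)}{2\Delta^4}L\nonumber\\
&+\frac{3x^3(x^2+4x+13)}{2\Delta^4}L^2+\frac{3x^3(x+5)}{\Delta^3}\Li_2(1-x)\,,
\nonumber\\
S_1^{(8)}={}&-\frac{11x^3-17x^2-68x+64}{4\Delta^2}
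-\frac{3x^4-28x^3+32x^2-68x+32}{2\Delta^3}L
-\frac{x^2(2x^3-7x^2+7x-4)}{2\Delta^4}L^2\nonumber\\
&-\frac{2x(x^3-7x^2-7x+4)}{\Delta^3}\Li_2(1-x)
+\frac{16}{x}\big[\zeta_2-\Li_2(1-x)\big]\,.
\end{align}
These are the two-loop functions of Refs.~\cite{BJW,BBL}. At $\mu=M_W$,
Eq.~\eqref{eq:kappa} gives
$S\kappa_1=\frac43S_1^{(1)}+\frac13S_1^{(8)}+\frac{17}{3}S$, which is the known
NLO matching condition including its scheme constant.

The next order is new. With
$\mathcal T=L\,\Li_2(1-1/x)+2\Li_3(1-1/x)$, we find
\begin{align}
\cB_{1,1}={}&\frac{3x(13x^3-149x^2+206x-52)}{8\Delta^3}
-\frac{3x(3x^4+26x^3-40x^2+24x-4)}{4\Delta^4}L\nonumber\\
&+\frac{3x(x^4+4x^3+24x^2-24x+4)}{4\Delta^4}L^2-\frac{9x^3}{2\Delta^4}L^3
+\frac{3x^3(x-4)(x+2)}{2\Delta^4}\Li_2\Big(1-\frac1x\Big)\nonumber\\
&+\frac{3x^3(x+2)^2}{\Delta^4}\,\mathcal T
-\frac{3x(2x^3+5x^2+6x-4)}{2\Delta^4}\Li_2(1-x)
+\frac{54x^3}{\Delta^4}\Li_3(1-x)-6x\zeta_2\,,\label{eq:B11}\\[1ex]
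\cB_{8,1}={}&\frac{131x^3-1505x^2+700x-32}{24\Delta^2}
+\frac{51x^4-160x^3+80x^2+76x-16}{12\Delta^3}L\nonumber\\
&+\frac{3x^4-10x^3+32x^2-68x+32}{4\Delta^3}L^2+\frac{3x^3}{2\Delta^3}L^3
-\frac{2x^2(x^3-8x^2+8x-2)}{\Delta^4}\,\mathcal T\nonumber\\
&+\frac{5x^5-28x^4+82x^3-208x^2+168x-48}{3\Delta^4}\Li_2\Big(1-\frac1x\Big)
\nonumber\\
&+\frac{6x^5-72x^4+173x^3-208x^2+76x-4}{3x\Delta^4}\Li_2(1-x)\nonumber\\
&-\frac{4(19x^3-44x^2+32x-8)}{x\Delta^4}\Li_3(1-x)
+\Big(\frac{8xL}{\Delta}-4+\frac{4}{3x}\Big)\zeta_2-\frac{32}{x}\zeta_3\,.
\label{eq:B81}
\end{align}
In terms of $\ell=5/3+\log(\mu^2/M_W^2)$, the three-loop coefficient is
\begin{equation}\label{eq:k2}
\kappa_2=\frac{4\cB_{1,1}+\cB_{8,1}}{3S}+\frac{4\cB_{1,0}+\cB_{8,0}}{3S}\,\ell
+(1+4s)\,\ell^2+\frac{65}{36}+\frac{35}{9}s\,.
\end{equation}

The calculation was done without computer algebra, and it passes the following
checks.
\begin{enumerate}
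\item Every polynomial in Eqs.~\eqref{eq:Phi1} and~\eqref{eq:Phi8} enters the
cancellation of the double pole or the comparison with Ref.~\cite{BJW} in
Eq.~\eqref{eq:low}. The higher orders contain no further polynomials.
\item Individual terms of Eqs.~\eqref{eq:B11} and~\eqref{eq:B81} have poles of
up to third order at $x=1$. These cancel in both sums. For $x\to0$, the terms of
order $1/x$ and $x^0$ in Eq.~\eqref{eq:B81} cancel, as the GIM mechanism
requires.
\item The passage from the cutoff to the $\MSb$ scheme can be tested at order
$a^2$ by decoupling a quark of mass $m$ at $\mu=m$. Its loop is
$\Pi(w)=4\int_0^1d\xi\,\xi(1-\xi)\log[1+\xi(1-\xi)w/m^2]$, and
\begin{equation}
\int_0^\infty\frac{dw}{w}\Big[\Pi(w)-\frac23\theta(w-w_0)\log\frac{w}{w_0}\Big]
=\frac{31}{27}\,.
\end{equation}
Since $\beta_0$ changes by $2/3$, the argument leading to Eq.~\eqref{eq:kappa}
gives the decoupling factor $1+a^2(31\gamma^{(0)}/54+g_2/6)$. This is
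$1+\frac{89}{27}a^2$ for a light-quark mass and $1+\frac{59}{54}a^2$ for the
operator, in agreement with Refs.~\cite{CKS} and~\cite{BGHN}.
\end{enumerate}

\section{Numerics}

We take $m_t(m_t)=162.9$\,GeV~\cite{EWut} and evaluate the coefficients at
$x=4.1$, where $S=2.3057$ and $s=0.7675$. The expansion of Eq.~\eqref{eq:main}
gives
\begin{equation}
\begin{array}{c|rrr}
n & 0 & 1 & 2\\ \hline
\cB_{1,n}/S & -11.414 & \;\;27.09 & \;\;-34.12\\
\cB_{8,n}/S & -15.572 & 24.05 & -34.17\\
b_n\ \text{at}\ \mu=m_t & 4.642 & 19.88 & 21.86
\end{array}
\end{equation}
At $\mu=m_t$ we therefore have
\begin{equation}
\kappa_1=-0.141\,,\qquad\kappa_2=24.67\,,\qquad\kappa_3=46.5\,.
\end{equation}
The dependence on the top mass is weak: at $x=4.0$ these numbers are $-0.136$,
$24.70$, and $46.6$.

For the strong coupling we use $\alpha_s^{(5)}(m_t)=0.1085$,
$\alpha_s^{(5)}(m_b)=0.2246$, and $\alpha_s^{(4)}(m_c)=0.3875$. These values
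correspond to $\alpha_s(M_Z)=0.1180$, $m_b=4.18$\,GeV, and
$m_c=1.27$\,GeV~\cite{PDG}. The two-, three-, and four-loop terms
$\kappa_n\beta_0^{n-1}a^n$ are then $-0.12\%$, $+1.41\%$, and $+0.18\%$. We keep
the first two in the central value.

In the $f$-flavor theory the RI coefficient at NNLL order is $C\,U_f$, where
$U_f=\alpha_s^{d_0}\exp(d_1a+d_2a^2/2)$. The $d_i$ follow from
Eq.~\eqref{eq:gamma} and the QCD beta function:
\begin{equation}
\frac{\gamma}{2a(\beta_0+\beta_1a+\beta_2a^2)}=d_0+d_1a+d_2a^2+\dots\,,\qquad
\begin{array}{c|ccc}
f & d_0 & d_1 & d_2\\ \hline
5 & 6/23 & -1.627 & 17.36\\
4 & 6/25 & -1.792 & 23.70\\
3 & 2/9 & -1.895 & 29.30
\end{array}
\end{equation}
On crossing the thresholds at $m_b$ and $m_c$ downwards, $C$ is multiplied by
$1-\frac{59}{54}a^2$ and $\alpha_s$ by $1+\frac{22}{9}a^2$~\cite{CKS}. The
five-flavor RI coefficient is $\eta_BS(x_t)$, which governs $B$-meson mixing.
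The three-flavor one is $\eta_{tt}S(x_t)$. We find
\begin{equation}\label{eq:eta}
\frac{\eta_{tt}}{\eta_B}=1.046\,,\qquad
\eta_{tt}=0.5856+0.0043\,\frac{\kb}{100}\,.
\end{equation}
We consider three sources of perturbative uncertainty.

\emph{The remainder $\kb$.} Following naive non-abelianization~\cite{BrG,BB},
we take $\kb=0$ as the central value. We assign it an error equal to the whole
calculated term, $\beta_0\kappa_2=189$, which is $1.4\%$ of $\eta_{tt}$. This
is an estimate and not a bound. It can be tested on the coefficient of $Q_+$,
whose $a^2$ term is known in the same scheme. There $F=-2/(1+w)$ and
$\cB=2\pi/\sin\pi u$, so at $\mu=M_W$ Eq.~\eqref{eq:kappa} gives the known
$\kappa_1=11/3$, and $\beta_0\kappa_2=60$. The full coefficient without the
top-quark loop is $29$~\cite{BG}. The remainder in that case is thus negative
and about half the size that our prescription allows.

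\emph{The matching scale $\mu_t$.} The renormalization-group equation fixes all
logarithms at three loops. We evolve $m_t(\mu_t)$ with five flavors and set
$L_t=\log[\mu_t^2/m_t(\mu_t)^2]$. At $x=4.1$, with $\kb$ defined at $L_t=0$,
\begin{equation}
C/S=1+(-0.14+8.14\,L_t)\,a+(189+\kb+15\,L_t+63.6\,L_t^2)\,a^2\,.
\end{equation}
Including the running of $x$, the value of $\eta_{tt}$ changes by $+2.9\%$,
$+0.6\%$, and $-0.4\%$ at $\mu_t=40$, $80$, and $320$\,GeV. Over the range
$40$--$320$\,GeV used in Ref.~\cite{BGS}, half the spread is now $1.6\%$ instead
of $4.2\%$. At $40$\,GeV, however, $L_t\simeq-3$, and the variation mainly
reflects large logarithms that are absent for $\mu_t\simeq m_t$. We therefore
vary $\mu_t$ by a factor of two around $m_t$ and assign $0.6\%$. This is three
times the four-loop term calculated above.

\emph{The low thresholds.} The ratio $\eta_{tt}/\eta_B$ is $1.043$ at NLL order.
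We take the full NNLL shift of $0.3\%$ as its error.

With the small $\alpha_s$ error of Ref.~\cite{BGS}, the result is
\begin{equation}\label{eq:etafinal}
\eta_{tt}=0.586\,\big(1\pm1.4\%_{\kb}\pm0.6\%_{\mu_t}
\pm0.3\%_{\rm thresholds}\pm0.1\%_{\alpha_s}\big)=0.586(9)\,.
\end{equation}

This exceeds the value of Ref.~\cite{BGS} by $0.036$, or about $1.5$ times the
error quoted there. Only part of the difference is a new correction. The value
$0.55$ is the midpoint of the NLL scale band, whereas the NLL result at
$\mu_t=m_t$ is $0.575$, at the upper edge of that band. The three-loop matching
adds $0.008$ to this, and the NNLL evolution adds $0.002$. The new matching term
is larger than the error of the older NLL value
$\eta_{tt}=0.5765(65)$~\cite{BJW,BG}, which was based on a narrower scale range.

To update $\epsilon_K$ we keep all other inputs of Eq.~\eqref{eq:old}, including
the electroweak and power corrections. Equation~\eqref{eq:eK} is linear in
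$\eta_{tt}$. In Ref.~\cite{BGS}, a $4.2\%$ change of $\eta_{tt}$ moves
$|\epsilon_K|$ by $0.064\times10^{-3}$, so the top-quark term is
$1.52\times10^{-3}$ at $\eta_{tt}=0.55$. Rescaling this term with
Eq.~\eqref{eq:eta} gives $10^3|\epsilon_K|=2.27+0.012\,(\kb/100)$. We add the
error $0.008\times10^{-3}$ from $\eta_{ut}$~\cite{BGS} in quadrature, and keep
the relative non-perturbative and parametric errors of Eq.~\eqref{eq:old}. The
standard-model prediction becomes
\begin{equation}\label{eq:final}
|\epsilon_K|=\big(2.27\pm0.026_{\rm pert.}\pm0.074_{\text{non-pert.}}
\pm0.16_{\rm param.}\big)\times10^{-3}\,,
\end{equation}
in agreement with the measurement. The perturbative uncertainty is $1.2\%$,
compared with $3.0\%$ in Eq.~\eqref{eq:old}. If we use half the spread over
$40$--$320$\,GeV as the scale error and still add the error from $\kb$, it is
$1.6\%$.

\section{Discussion and Conclusions}

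We have calculated the leading-$\beta_0$ corrections to the top-quark box at all
orders in $\alpha_s$ and for arbitrary $m_t/M_W$. They include the complete
light-flavor dependence of the three-loop matching condition,
Eq.~\eqref{eq:k2}. At $\mu_t=m_t$ the three-loop term is more than ten times the
two-loop one, while the four-loop term is eight times smaller than the
three-loop term. The small two-loop correction is therefore a poor guide to the
size of the next order.

With this result the estimated perturbative error of $\epsilon_K$ is about a
third of the non-perturbative one. The total error remains dominated by the CKM
input. The same matching condition applies to $B_{d,s}$ mixing, where it gives
$\eta_B=0.560(9)$, $1.5\%$ above the NLL value at $\mu_t=m_t$. The ratio
$\eta_{tt}/\eta_B=1.046(3)$, which enters correlations between $\epsilon_K$ and
$\Delta M_{d,s}$, does not depend on $\kb$.

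Our calculation is not the complete three-loop matching. The constant $\kb$
requires the diagrams with two gluons, gluon self-interactions, or a closed
top-quark loop, and the errors in Eqs.~\eqref{eq:etafinal}
and~\eqref{eq:final} rest on our estimate of its size. Once $\kb$ is known, it
can be inserted in Eq.~\eqref{eq:eta}, which would lower the perturbative error
of $\epsilon_K$ to about $0.6\%$. Equations~\eqref{eq:B11} and~\eqref{eq:B81}
provide an analytic check for that calculation.

\begin{thebibliography}{99}
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group),
Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{BGS} J.~Brod, M.~Gorbahn, and E.~Stamou,
Phys. Rev. Lett. \textbf{125}, 171803 (2020), arXiv:1911.06822.
\bibitem{Christ} N.~H.~Christ, T.~Izubuchi, C.~T.~Sachrajda, A.~Soni, and J.~Yu,
Phys. Rev. D \textbf{88}, 014508 (2013).
\bibitem{EWtt} J.~Brod, S.~Kvedarait\.e, and Z.~Polonsky,
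JHEP \textbf{12}, 198 (2021), arXiv:2108.00017.
\bibitem{EWut} J.~Brod, S.~Kvedarait\.e, Z.~Polonsky, and A.~Youssef,
arXiv:2207.07669.
\bibitem{Power} M.~Ciuchini, E.~Franco, V.~Lubicz, G.~Martinelli,
L.~Silvestrini, and C.~Tarantino, JHEP \textbf{02}, 181 (2022),
arXiv:2111.05153.
\bibitem{GJK} M.~Gorbahn, S.~J\"ager, and S.~Kvedarait\.e, arXiv:2411.19861.
\bibitem{BSS} J.~Brod, E.~Stamou, and T.~Steudtner, arXiv:2604.16691.
\bibitem{BJW} A.~J.~Buras, M.~Jamin, and P.~H.~Weisz,
Nucl. Phys. B \textbf{347}, 491 (1990).
\bibitem{BG} J.~Brod and M.~Gorbahn,
Phys. Rev. D \textbf{82}, 094026 (2010), arXiv:1007.0684.
\bibitem{IL} T.~Inami and C.~S.~Lim, Prog. Theor. Phys. \textbf{65}, 297 (1981).
\bibitem{Pott} N.~Pott, arXiv:hep-ph/9710503.
\bibitem{Asatrian} H.~M.~Asatrian, A.~Hovhannisyan, U.~Nierste, and
A.~Yeghiazaryan, JHEP \textbf{10}, 191 (2017), arXiv:1709.02160.
\bibitem{BLM} S.~J.~Brodsky, G.~P.~Lepage, and P.~B.~Mackenzie,
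Phys. Rev. D \textbf{28}, 228 (1983).
\bibitem{BB} M.~Beneke and V.~M.~Braun, Phys. Lett. B \textbf{348}, 513 (1995).
\bibitem{Neubert} M.~Neubert, Phys. Rev. D \textbf{51}, 5924 (1995).
\bibitem{BBB} P.~Ball, M.~Beneke, and V.~M.~Braun,
Nucl. Phys. B \textbf{452}, 563 (1995).
\bibitem{gm} K.~G.~Chetyrkin, Phys. Lett. B \textbf{404}, 161 (1997);
J.~A.~M.~Vermaseren, S.~A.~Larin, and T.~van~Ritbergen,
Phys. Lett. B \textbf{405}, 327 (1997).
\bibitem{BBL} G.~Buchalla, A.~J.~Buras, and M.~E.~Lautenbacher,
Rev. Mod. Phys. \textbf{68}, 1125 (1996).
\bibitem{CKS} K.~G.~Chetyrkin, B.~A.~Kniehl, and M.~Steinhauser,
Nucl. Phys. B \textbf{510}, 61 (1998).
\bibitem{BGHN} A.~J.~Buras, M.~Gorbahn, U.~Haisch, and U.~Nierste,
JHEP \textbf{11}, 002 (2006).
\bibitem{BrG} D.~J.~Broadhurst and A.~G.~Grozin,
Phys. Rev. D \textbf{52}, 4082 (1995).
\end{thebibliography}

\end{document}
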